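\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\module}{mod}

\title{Braid relations and homological mirror symmetry\\
for singularities of types A and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Futaki and Ueda
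on homological mirror symmetry
for disconnected sums of polynomials of types A and D.
Loops of Morsifications make certain semiorthogonal decompositions periodic,
and this determines the Fukaya category
without computing any Floer complex.
\end{abstract}

\section{Introduction}

A polynomial
$$
 W=\sum_{i=1}^N\prod_{j=1}^N x_j^{a_{ij}}
$$
with $\det(a_{ij})\ne0$ and with an isolated critical point at the origin
is said to be \emph{invertible}.
We write $W^*$ for the polynomial with the transposed exponent matrix.
Let $L$ be the abelian group with generators
$\vec x_1,\dots,\vec x_N,\vec c$
and relations $\sum_j a_{ij}\vec x_j=\vec c$.
It grades the ring $R=\bC[x_1,\dots,x_N]/(W)$.
The \emph{stable derived category} $D^b_\sing(R)$
is the bounded derived category of finitely generated $L$-graded $R$-modules
modulo perfect complexes,
and $D^\pi_\sing(R)$ is its idempotent completion.
On the other side of the mirror,
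a Morsification of $W^*$ is an exact Lefschetz fibration,
and $\Fuk W^*$ denotes Seidel's directed $A_\infty$-category
of its vanishing cycles \cite{Se1,Se2}, with coefficients in $\bC$.
The homological form of Berglund--H\"ubsch duality \cite{BH} reads as follows:

\begin{conjecture}
The triangulated categories $D^b_\sing(R)$ and $D^b\Fuk W^*$ are equivalent.
\end{conjecture}

Futaki and Ueda proved this for Brieskorn--Pham polynomials \cite{FU1},
and Habermann and Smith proved it for $N=2$ \cite{HS}.
Our subject is the main theorem of \cite{FU2},
which concerns sums, in disjoint sets of variables, of the polynomials
$$
 x^{n+1}\quad(\text{type }A_n,\ n\ge1),
 \qquad
 x^{n-1}+xy^2\quad(\text{type }D_n,\ n\ge3).
$$

\begin{theorem}[Futaki and Ueda \cite{FU2}]\label{th:main}
If $W^*=w_1+\dots+w_r$ is a disconnected sum
in which each $w_k$ has type $A$ or $D$, then
$$
 D^\pi_\sing(R)\cong D^b\Fuk W^*.
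$$
\end{theorem}

We identify both sides with the derived category
of the tensor product of the corresponding Dynkin path algebras.
The proof also shows that $D^b_\sing(R)$ is already idempotent complete.

The proof in \cite{FU2} draws the vanishing cycles of $W^*$
as matching cycles of an auxiliary fibration.
It computes their $A_\infty$-category from
Seidel's suspension theorem \cite{Se3}
and his description of matching cycles as cones,
and it excludes higher products by their degrees.
None of these steps is needed here.
Nor do we use a K\"unneth formula for Fukaya categories,
such as the one conjectured in \cite{AKO}
or the one proved for partially wrapped categories in \cite{GPS}.
From Floer theory we take only isotopy invariance
and the fact that a distinguished basis of thimbles
is a full exceptional collection.

The idea is to Morsify one summand at a time.
This cuts the Fukaya category into blocks,
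one for each vertex of the Dynkin diagram of that summand.
A loop of Morsifications turns two critical values around each other
by $3\pi$ if their vertices are adjacent, and by $2\pi$ if they are not.
Mutation of the two blocks therefore has period three or two.
Period two says that the blocks are orthogonal,
and period three says that they are glued along an equivalence.
A tilting object of one block then spreads over the whole diagram.

The ingredients have the following sources.
Cutting a disconnected sum into blocks goes back to Gabrielov \cite{Ga},
and the loops are due to Lyashko and Looijenga \cite{Lo}.
Decompositions of period three are the triangles of recollements
of Iyama, Kato and Miyachi \cite{IKM},
who observed that the three subcategories are equivalent.
General periodic decompositions and their relation to Stokes data
are studied in \cite{DKS,Ku}.
The Fukaya category of a single simple curve singularity
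was found by Seidel \cite[Proposition 3.4]{Se1}.
On the algebraic side we keep the objects of \cite{FU2}
and the use of tensor products from \cite{Dy,FU2}, and give direct proofs.

Section \ref{sc:loops} constructs the loops,
and Section \ref{sc:blocks} constructs the blocks.
Section \ref{sc:fuk} combines them to determine the Fukaya category.
Section \ref{sc:sing} treats the stable derived category of a single summand,
and Section \ref{sc:sum} treats sums and completes the proof.

\medskip
\noindent\emph{Conventions.}
We write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$.
In a semiorthogonal decomposition $\la\cA_1,\dots,\cA_n\ra$
one has $\Hom^*(\cA_j,\cA_i)=0$ for $i<j$.
An object $T$ is \emph{tilting} if it split-generates the category
and $\Hom^*(T,T)$ is concentrated in degree zero.
For an oriented tree $Q$,
let $\Lambda_Q$ be the path algebra $\bC Q$ modulo the paths of length two.

\section{The critical values of a polynomial of type $A$ or $D$}
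\label{sc:loops}

Suppose that the critical values of a polynomial
lie in the interior of a disc $D$ with a base point $*\in\partial D$.
A \emph{vanishing path} is an embedded path from $*$ to a critical value
which avoids the other critical values.
A \emph{distinguished set} consists of one such path for each critical value,
the paths meeting only at $*$
and being ordered by their directions there as in \cite{Se2}.
A \emph{region} is a closed topological disc $S\subset D$
with $S\cap\partial D=\{*\}$ and with no critical value on $\partial S$.
A distinguished set \emph{in $S$}
consists of paths in $S$ to the critical values in $S$.
We use these terms also when the critical points are degenerate.

Let $w$ have type $A_n$ or $D_n$,
and let $U_w\cong\bC^n$ be the space of polynomials
$$
 x^{n+1}+\sum_{a=0}^{n-1}u_ax^a
 \qquad\text{or}\qquad
 x^{n-1}+xy^2+\sum_{a=0}^{n-2}u_ax^a+u_{n-1}y
$$
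respectively.
The added monomials have lower weight than $w$
and form a basis of its Jacobian ring.
Hence they form a basis of the Jacobian ring of every $f\in U_w$.
It follows that the germ of $U_w$ at $f$ is the product
of the bases of miniversal unfoldings of the critical points of $f$
(see \cite[Sections 2.2 and 2.3]{HR}).
If $q_x,q_y$ are the weights for which $w$ has weight one,
the \emph{rescaling}
$$
 f\longmapsto\epsilon f(\epsilon^{-q_x}x,\epsilon^{-q_y}y),
 \qquad \epsilon>0,
$$
multiplies critical values by $\epsilon$
and contracts any compact subset of $U_w$ to $w$ as $\epsilon\to0$.

We need two classical facts about simple singularities.

\begin{theorem}[{Lyashko, Looijenga \cite{Lo}; see \cite[Theorem 6.1]{HR}}]
\label{th:LL}
The map $U_w\to\operatorname{Sym}^n\bC$
which sends a polynomial to its critical values, with multiplicities,
is finite.
It is an unramified covering over the configurations of $n$ distinct points.
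\end{theorem}

\begin{theorem}[see \cite{AGV}]\label{th:dynkin}
There are $f\in U_w$ with $n$ distinct critical values,
a distinguished set $\gamma_1,\dots,\gamma_n$ for $f$,
and a numbering of the vertices of the Dynkin diagram of $w$,
with the following property.
For $i\ne j$, the homological intersection number
of the vanishing cycles along $\gamma_i$ and $\gamma_j$
is $\pm1$ if $i$ and $j$ are adjacent, and is $0$ otherwise.
\end{theorem}

Fix these data in a disc $D_w$ centered at the origin.
Let $Q$ be the Dynkin diagram
with each edge directed towards its larger vertex.
For $i<j$, put $m_{ij}=3$ if $i$ and $j$ are adjacent,
and $m_{ij}=2$ otherwise.
Let $S_{ij}$ be a thin region around $\gamma_i\cup\gamma_j$.
It contains two critical values.
Let $\sigma_{ij}$ be the half twist which exchanges them,
supported in the interior of $S_{ij}$,
and turning in the direction for which
$\sigma_{ij}\gamma_i$ is isotopic to $\gamma_j$.

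\begin{lemma}\label{lm:loop}
Let $(\phi_\theta)_{0\le\theta\le1}$ be an isotopy
from the identity to $\sigma_{ij}^{m_{ij}}$,
supported in the interior of $S_{ij}$.
Then there is a loop $(f_\theta)$ in $U_w$ with $f_0=f_1=f$
such that $\phi_\theta$ maps the critical values of $f$
to those of $f_\theta$.
\end{lemma}

\begin{proof}
Theorem \ref{th:LL} gives a unique such path starting at $f$,
and we must show that it is closed.
Move the two critical values together
along the arc $\gamma_i\cup\gamma_j$, pushed slightly off the base point.
Since the map in Theorem \ref{th:LL} is finite,
the lift of this motion converges to some $\bar f\in U_w$.
Over the double critical value,
$\bar f$ has either two non-degenerate critical points
or one critical point of type $A_2$.

In the first case the two vanishing cycles are disjoint, so $m_{ij}=2$.
The critical values are local coordinates on $U_w$ near $\bar f$,
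and we write the two colliding ones as $\nu\pm\lambda$.
In the second case the two vanishing cycles
form a distinguished basis of the $A_2$-singularity.
Their intersection number is then $\pm1$, so $m_{ij}=3$.
Local coordinates are given by the other critical values
and the parameters of the unfolding $z^3-3\lambda z+\nu$,
whose critical values are $\nu\pm2\lambda^{3/2}$.

In both cases, moving $\lambda$ once around zero is a closed loop in $U_w$
which rotates the two critical values by $m_{ij}\pi$.
Up to homotopy, $(\phi_\theta)$ brings the two values close together,
performs this rotation, and separates them again.
Its lift is therefore closed.
\end{proof}

\section{The Fukaya category of a deformation of $W^*$}\label{sc:blocks}

In this section we assume $N\ge2$.
Fix a Milnor ball $B\subset\bC^N$ and a Milnor disc $D^+$ for $W^*$,
a smaller concentric disc $D$, and a point $*\in\partial D$.
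Let $U$ be an open ball around $W^*$
in the affine space $U_{w_1}+\dots+U_{w_r}$.
We take it so small that every $F\in U$ has
its critical points inside $B$,
its critical values inside $D$,
and its fibers over $D^+$ transverse to $\partial B$.

Call $F$ \emph{generic}
if its critical points are non-degenerate and have distinct values.
The non-generic polynomials form a proper algebraic subset,
so the generic ones form a connected dense subset of every ball in $U$.
Put $E_F=B\cap F^{-1}(D^+)$.
For generic $F$, the map $F\colon E_F\to D^+$,
with the usual modification near $\partial B$ \cite{Se1},
is the exact Lefschetz fibration which defines $\Fuk W^*$.

Let $\widetilde E_F$ be the double cover of $E_F$
branched along the fiber over $*$.
For generic $F$, the preimage of the thimble over a vanishing path $\gamma$
is a Lagrangian sphere invariant under the covering involution.
Seidel \cite[Section 18]{Se2} makes it an object $\Delta(F,\gamma)$,
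unique up to shift,
of the $\bZ/2$-invariant part of the Fukaya category of $\widetilde E_F$.
Let $\cT_F$ be the triangulated category
generated by these objects for all $\gamma$.

\begin{theorem}
[{Seidel \cite[Propositions 18.17, 18.23 and Theorem 18.24]{Se2}}]
\label{th:seidel}
The objects $\Delta(F,\gamma)$ for any distinguished set of paths
form a full exceptional collection in $\cT_F$.
Moreover, $\cT_F$ is equivalent to the derived category
of the directed category of vanishing cycles, that is, to $D^b\Fuk W^*$.
\end{theorem}

\begin{lemma}\label{lm:family}
The categories $\cT_F$ can be identified with a single category $\cT$
in such a way that $\Delta(F,\gamma)$ is constant,
up to isomorphism and shift,
along any continuous family of pairs $(F,\gamma)$ with $F$ generic.
\end{lemma}

\begin{proof}
The fiber over $*$ is smooth for every $F\in U$, generic or not.
After rounding corners, the $\widetilde E_F$ therefore form
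a smooth family of Liouville domains with involution over the whole ball $U$.
Apply Moser's argument along the radii of $U$, with invariant choices
(compare \cite[Section 2]{Kea}).
This identifies their completions with that of $\widetilde E_{W^*}$
by equivariant exact symplectomorphisms depending smoothly on $F$.
All the $\Delta(F,\gamma)$ thus become objects of one category.

A family of pairs $(F,\gamma)$ now gives
an isotopy of invariant Lagrangian spheres in a fixed manifold.
Their brane structures, including the lifts of the involution,
are carried along,
since all paths leave $*$ on the same side of $\partial D$.
The spheres are simply connected,
so the isotopy is generated by a Hamiltonian,
which we make invariant by averaging.
Hence it preserves the isomorphism class of the object, up to shift.

Finally, any two generic polynomials are joined by a path of generic ones,
along which a distinguished set can be deformed.
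By Theorem \ref{th:seidel}, all the $\cT_F$ coincide.
\end{proof}

It matters that the identification is made over all of $U$.
When $F$ returns to itself along a loop of generic polynomials,
the vanishing paths may have changed, but the objects have not.

Let $S$ be a region for a generic $F$.
Define $\cT(F,S)\subset\cT$ to be the strictly full triangulated subcategory
generated by the $\Delta(F,\gamma)$ for a distinguished set in $S$.
To see that this is independent of the set,
complete it by fixed paths outside $S$, all leaving $*$ on one side of $S$.
By Theorem \ref{th:seidel},
$\cT(F,S)$ is the orthogonal complement of the added objects.
By Lemma \ref{lm:family},
it does not change when $(F,S)$ varies continuously with $F$ generic.

If $S$ is a region for an arbitrary $F\in U$,
then it is a region for all $F'$ in a small ball around $F$.
The generic $F'$ in this ball form a connected set,
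so they all give the same subcategory $\cT(F',S)$,
which we call $\cT(F,S)$.
For a vanishing path $\gamma$ of $F$,
the \emph{block} $\cT(F,\gamma)$ is $\cT(F,S)$
for a thin region $S$ around $\gamma$.

\begin{lemma}\label{lm:blocks}
Let $F\in U$, and let $S$ be a region for $F$.
\begin{enumerate}
\item[(1)]
$\cT(F,S)$ is constant along continuous families of such pairs $(F,S)$.
\item[(2)]
If $\gamma_1,\dots,\gamma_m$ is a distinguished set in $S$, then
$\cT(F,S)=\la\cT(F,\gamma_1),\dots,\cT(F,\gamma_m)\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction $\cT(F,S)$ is locally constant, which gives (1).
For (2), take thin regions around the $\gamma_i$ which meet only at $*$,
perturb $F$ to be generic,
and choose a distinguished set in each of them.
Their union is a distinguished set in $S$,
and it gives an exceptional collection by Theorem \ref{th:seidel}.
\end{proof}

\section{The Fukaya category of a disconnected sum}\label{sc:fuk}

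The following lemma turns periodicity into a tensor product.

\begin{lemma}\label{lm:glue}
Let $\cC=\la\cA_1,\dots,\cA_n\ra$ be a $\bC$-linear triangulated category,
and let $Q$ be a tree on $\{1,\dots,n\}$
with each edge directed towards its larger vertex.
Assume the following for all $i<j$.
\begin{enumerate}
\item[(a)]
If $i$ and $j$ are not adjacent, then $\Hom^*(\cA_i,\cA_j)=0$.
\item[(b)]
If they are adjacent, then
$\la\cA_i,\cA_j\ra=\la\cA_j,\cB\ra=\la\cB,\cA_i\ra$
for some subcategory $\cB$.
\end{enumerate}
If $\cA_1$ has a tilting object with endomorphism algebra $\Lambda$,
then $\cC$ has one with endomorphism algebra $\Lambda_Q\otimes\Lambda$.
\end{lemma}

\begin{proof}
For an edge $i\to j$, consider the exact triangles
$$
 X\xrightarrow{\ u\ }X'\longrightarrow Y\longrightarrow X[1],
 \qquad X\in\cA_i,\quad X'\in\cA_j,\quad Y\in\cB.
$$
Every $X'\in\cA_j$ lies in such a triangle
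by the decomposition $\la\cB,\cA_i\ra$,
and every $X\in\cA_i$ lies in one by the decomposition $\la\cA_j,\cB\ra$.
So the projection functors $X'\mapsto X$ and $X\mapsto X'$
are exact and essentially surjective.
Hence $X$ split-generates $\cA_i$ if and only if $X'$ split-generates $\cA_j$.
Since $\Hom^*(X,Y)=0=\Hom^*(Y,X')$, composition with $u$ gives isomorphisms
$$
 \Hom^*(X,X)\xrightarrow{\ \sim\ }\Hom^*(X,X')
 \xleftarrow{\ \sim\ }\Hom^*(X',X').
$$
The rule $ua=a'u$ thus defines an isomorphism $a\mapsto a'$
between the graded endomorphism algebras of $X$ and $X'$.
In particular, $X$ is tilting in $\cA_i$
if and only if $X'$ is tilting in $\cA_j$.

Start with the tilting object $T_1$ of $\cA_1$
and apply this along the edges of the tree.
We obtain tilting objects $T_i$ of $\cA_i$,
identifications $\End T_i=\Lambda$,
and for each edge a morphism $u_{ij}\colon T_i\to T_j$
which commutes with $\Lambda$
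and freely generates $\Hom^*(T_i,T_j)$ over $\Lambda$.
All other graded morphism spaces between distinct $T_i$ vanish,
by (a) and semiorthogonality.
In particular $u_{jl}u_{ij}=0$, because a tree contains no triangle.
Hence $\bigoplus_iT_i$ is tilting in $\cC$,
with endomorphism algebra $\Lambda_Q\otimes\Lambda$.
\end{proof}

Let $Q_k$ be the quiver attached to $w_k$ in Section \ref{sc:loops}.

\begin{proposition}\label{pr:fuk}
The category $D^b\Fuk W^*$ has a tilting object with endomorphism algebra
$\Lambda_{Q_1}\otimes\dots\otimes\Lambda_{Q_r}$.
\end{proposition}

\begin{proof}
If $N=1$, the vanishing cycles of Theorem \ref{th:dynkin} are pairs of points.
Adjacent ones share one point and the others are disjoint,
so $\Fuk W^*$ is $\Lambda_{Q_1}$ after shifting the objects.
Assume from now on that $N\ge2$.

Put $g_k=w_{k+1}+\dots+w_r$.
Its only critical value is zero.
We prove the following statement by descending induction on $k$.
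\begin{quote}
$(\ast_k)$\quad
Let $h\in U_{w_1}+\dots+U_{w_k}$ satisfy $h+g_k\in U$.
Let $S$ be a region over which $h$ has exactly one critical point,
and suppose that this point is non-degenerate.
Then $\cT(h+g_k,S)$ has a tilting object with endomorphism algebra
$\Lambda_{Q_{k+1}}\otimes\dots\otimes\Lambda_{Q_r}$.
\end{quote}
For $k=r$, the subcategory is generated by one exceptional object,
so $(\ast_r)$ holds.
For $k=0$, we read $h$ as the zero function on a point.
Then $\cT(W^*,S)=\cT$, so $(\ast_0)$ is the proposition.

Assume $(\ast_k)$.
Take $h$ and $S$ as in $(\ast_{k-1})$,
and let $v$ be the critical value of $h$ in $S$.
Take the polynomial $f$ and the finitely many loops $(f_\theta)$
of Section \ref{sc:loops} for $w=w_k$.
Rescale them, together with $D_w$, by a small $\epsilon$.
Then $h+f_\theta+g_k$ lies in $U$ for every loop and every $\theta$,
the disc $v+D_w$ lies inside $S$,
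and the discs $v'+D_w$ around the other critical values $v'$ of $h$
are disjoint from $S$.
The critical values of
$$
 F=h+f+g_k
$$
in $S$ are thus the critical values of $f$ translated by $v$.
Translate the paths $\gamma_i$, the regions $S_{ij}$
and the half twists $\sigma_{ij}$ in the same way,
and extend the paths and regions to $*$ along a fixed arc in $S$.
Put $\cA_i=\cT(F,\gamma_i)$.
Further rescaling deforms $f$ to $w_k$
without moving a critical value across $\partial S$,
so Lemma \ref{lm:blocks} gives
$$
 \cT(h+g_{k-1},S)=\cT(F,S)=\la\cA_1,\dots,\cA_n\ra.
$$
Statement $(\ast_k)$ for $h+f$ provides a tilting object of $\cA_1$.
It remains to check (a) and (b) of Lemma \ref{lm:glue}.

Fix $i<j$ and put $\cC_l=\cT(F,\sigma_{ij}^l\gamma_i)$,
so that $\cC_0=\cA_i$ and $\cC_1=\cA_j$.
Each pair $(\sigma_{ij}^l\gamma_i,\sigma_{ij}^{l+1}\gamma_i)$
is isotopic to a distinguished set in $S_{ij}$.
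By Lemma \ref{lm:blocks}(2),
$$
 \cT(F,S_{ij})=\la\cC_0,\cC_1\ra=\la\cC_1,\cC_2\ra=\la\cC_2,\cC_3\ra.
$$
The family $(h+f_\theta+g_k,\ \phi_\theta\gamma_i)$
given by Lemma \ref{lm:loop}
joins $(F,\gamma_i)$ to $(F,\sigma_{ij}^{m_{ij}}\gamma_i)$.
By Lemma \ref{lm:blocks}(1),
$$
 \cC_{m_{ij}}=\cC_0.
$$
If $m_{ij}=2$, then $\Hom^*(\cA_i,\cA_j)=\Hom^*(\cC_2,\cC_1)=0$, which is (a).
If $m_{ij}=3$, we obtain (b) with $\cB=\cC_2$.
This proves $(\ast_{k-1})$.
\end{proof}

\section{The stable derived categories of $x^{n+1}$ and $x^{n-1}y+y^2$}
\label{sc:sing}

Let $P=\bC[x_1,\dots,x_N]$, and let $\kk$ be the residue field at the origin.
By \cite{Bu,Ei}, $D^b_\sing(R)$ is the homotopy category
of graded matrix factorizations of $W$.
These are sequences $K=(\cdots\to K^i\to K^{i+1}\to\cdots)$
of graded free $P$-modules of finite rank
in which consecutive maps compose to $W$ and $K[2]=K(\vec c)$.
For a finitely generated graded $R$-module $M$, one has
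\begin{equation}\label{eq:tate}
 \Hom(K,M[i])=H^i\Hom_{\mathrm{gr}P}(K^{-\bullet},M).
\end{equation}
After removing contractible summands,
we may assume that the maps of $K$ vanish at the origin.
Then \eqref{eq:tate} gives
\begin{equation}\label{eq:betti}
 \dim\Hom(K,\kk(\ell)[i])
 =\text{the multiplicity of $P(\ell)$ in $K^{-i}$}.
\end{equation}
The module $\kk$ is represented by the Koszul factorization
attached to any homogeneous expression $W=\sum_jx_jW_j$ \cite{Ei,Dy}.

The next lemma is a standard criterion for fullness (compare \cite{KST}).

\begin{lemma}\label{lm:full}
An exceptional collection in $D^b_\sing(R)$ is full
if the triangulated subcategory it generates
contains $\kk(\ell)$ for all $\ell\in L$.
\end{lemma}

\begin{proof}
Each $\Hom^*(K,K')$ embeds in the cohomology
of the ungraded $\bZ/2$-periodic morphism complex.
This cohomology is a finitely generated module over the Jacobian ring of $W$,
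so it is finite-dimensional.
Hence an exceptional collection generates an admissible subcategory.
Its left orthogonal is zero by \eqref{eq:betti}.
\end{proof}

\begin{lemma}\label{lm:single}
If $W^*$ has type $A_n$ or $D_n$,
then $D^b_\sing(R)$ has a full strong exceptional collection
with endomorphism algebra $\Lambda_\Gamma$,
where $\Gamma$ is a Dynkin quiver of the same type.
\end{lemma}

\begin{proof}
In both cases $L=\bZ$ with $\deg x=1$.

For $W=x^{n+1}$, the factorization of $\kk$ has $K^0=P$ and $K^{-1}=P(-1)$.
By \eqref{eq:betti}, for $|\ell|\le n-1$
the space $\Hom(\kk,\kk(\ell)[i])$ is $\bC$
if $(\ell,i)$ is $(0,0)$ or $(-1,1)$, and is zero otherwise.
So
$$
 \kk\to\kk(-1)[1]\to\dots\to\kk(1-n)[n-1]
$$
is a strong exceptional collection with the required algebra.
It generates $\kk(-n)$,
since $R$ has composition factors $\kk,\dots,\kk(-n)$.
It generates every $\kk(\ell)$ because $\kk(n+1)\cong\kk[2]$,
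and so it is full by Lemma \ref{lm:full}.

For type $D_n$, put $d=n-1$, so that $W=y(y+x^d)$ and $\deg y=d$.
Let
$$
 M_+=R/(y),\qquad M_-=R/(y+x^d).
$$
Both are isomorphic to $\bC[x]$ as $\bC[x]$-modules,
and the automorphism $y\mapsto-y-x^d$ of $R$ exchanges them.
Their factorizations have $K^i=P(id)$,
with maps $y$ and $y+x^d$ in alternation.
The factorization of $\kk$ has $K^i=P(id)\oplus P((i+1)d-1)$,
and all of its maps are
$$
 \begin{pmatrix} y&x\\ x^{d-1}y&-y\end{pmatrix}.
$$
The following spaces are one-dimensional in the stated cases
and zero otherwise:
\begin{align*}
 \Hom(\kk,\kk(\ell)[i])&:\quad \ell=-id\ \text{ or }\ \ell=-(i-1)d-1,\\
 \Hom(M_\pm,\kk(\ell)[i])&:\quad \ell=-id,\\
 \Hom(\kk,M_\pm(\ell)[i])&:\quad \ell=-(i-1)d-1.
\end{align*}
The first two lines are \eqref{eq:betti}.
The third follows from \eqref{eq:tate},
since only the entry $x$ of the matrix acts non-trivially on $M_+$.
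The complexes \eqref{eq:tate} for $\Hom^*(M_+,M_+)$ and $\Hom^*(M_+,M_-)$
start in degree zero, and are
$$
 \bC\xrightarrow{0}\bC\xrightarrow{\sim}\bC\xrightarrow{0}\cdots
 \qquad\text{and}\qquad
 \bC\xrightarrow{\sim}\bC\xrightarrow{0}\bC\xrightarrow{\sim}\cdots.
$$
So $M_+$ and $M_-$ are exceptional and mutually orthogonal.
Altogether,
$$
 M_\pm\to\kk\to\kk(-1)[1]\to\dots\to\kk(2-d)[d-2]
$$
is a strong exceptional collection with the required algebra.

To see that it is full, use the exact sequences
$$
 0\to M_\pm(-1)\xrightarrow{x}M_\pm\to\kk\to0,
 \qquad
 0\to M_\mp(-d)\to R\to M_\pm\to0.
$$
By the first, the collection generates $M_\pm(-a)$ for $0\le a\le d-1$.
By the second, it generates all twists of $M_\pm$.
By the first again, it generates all twists of $\kk$,
and Lemma \ref{lm:full} applies.
\end{proof}

\section{The stable derived category of a disconnected sum}\label{sc:sum}

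Write $W=w_1^*+\dots+w_r^*$.
Let $L_k$ be the grading group of $w_k^*$,
and let $\Gamma_k$ be the quiver given for it by Lemma \ref{lm:single}.

\begin{proposition}\label{pr:sing}
The category $D^b_\sing(R)$ has a full strong exceptional collection
with endomorphism algebra
$\Lambda_{\Gamma_1}\otimes\dots\otimes\Lambda_{\Gamma_r}$.
\end{proposition}

\begin{proof}
The tensor product over $\bC$ of factorizations $K_k$ of the $w_k^*$
is a factorization of $W$,
and this operation is exact in each variable.
The group $L$ is the quotient of $\bigoplus_kL_k$
by the differences $\vec c_k-\vec c_l$,
and twisting by $\vec c_k$ is the shift $[2]$.
Comparing homogeneous components therefore identifies the morphism complexes
$$
 \hom\Bigl(\bigotimes_kK_k,\bigotimes_kK'_k\Bigr)
 =\bigotimes_k\hom(K_k,K'_k),
$$
compatibly with composition.
So the tensor products of the objects in Lemma \ref{lm:single},
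in lexicographic order,
form a strong exceptional collection with the stated algebra.
Since each factor collection is full,
the product collection generates every $\bigotimes_kK_k$.
A tensor product of Koszul factorizations is a Koszul factorization,
so it generates every $\kk(\ell)$.
It is full by Lemma \ref{lm:full}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Both $D^b_\sing(R)$ and $D^b\Fuk W^*$ have full exceptional collections,
so they are idempotent complete.
An idempotent complete algebraic triangulated category
with a tilting object $T$
is equivalent to the category of perfect complexes over $\End T$ \cite{Kel}.
Our algebras are directed, and hence have finite global dimension.
Propositions \ref{pr:fuk} and \ref{pr:sing} therefore give
$$
 D^b\Fuk W^*\cong D^b\module\bigotimes_k\Lambda_{Q_k},
 \qquad
 D^\pi_\sing(R)=D^b_\sing(R)\cong D^b\module\bigotimes_k\Lambda_{\Gamma_k}.
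$$

The quivers $Q_k$ and $\Gamma_k$ are two orientations of the same tree.
For any oriented tree $Q$,
the sum of suitable shifts of the simple representations of $Q$
is a tilting object of the derived category of representations,
with endomorphism algebra $\Lambda_Q$.
By reflection functors,
this derived category is independent of the orientation \cite{Ha}.
So $\Lambda_{Q_k}$, $\Lambda_{\Gamma_k}$ and $\bC\Gamma_k$
are derived equivalent.
A tensor product over $\bC$ of tilting complexes is a tilting complex,
whose endomorphism algebra is the tensor product of their endomorphism algebras.
Both categories above are therefore equivalent to
$D^b\module(\bC\Gamma_1\otimes\dots\otimes\bC\Gamma_r)$.
\end{proof}

\end{document}
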